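\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{question}[subsection]{Question}

\newcommand{\sym}{\mathrm{sym}^2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\epsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{The sixth moment and the $L^p$-norms of holomorphic cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $L^6$-norm of a holomorphic Hecke cusp form of weight $k$ is $O(k^\epsilon)$ on average over the form and the weight. This determines the exponent of growth of every $L^p$-norm for almost all forms.
\end{abstract}

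\maketitle

\section{Introduction}

Let $B_k$ be an orthonormal basis of Hecke eigenforms for the holomorphic cusp forms of even weight $k$ on $SL_2(\Z)$. For $f\in B_k$ and $z=x+iy$, put $F(z)=y^{k/2}f(z)$. Holowinsky and Soundararajan \cite{holsou} showed that the mass of $|F|^2$ spreads out evenly over the standard fundamental domain $\mathcal F$ as $k\to\infty$. How large $|F|$ can be, and how often, is measured by the norms
\begin{align}
\|F\|_p=\Big(\int_{\mathcal F}|F(z)|^p\,\frac{dx\,dy}{y^2}\Big)^{1/p}.
\end{align}
These are not all small, because $F$ has a peak near $y=k/4\pi$. Xia \cite{xia} proved that
\begin{align}\label{xia}
\|F\|_\infty=k^{1/4+o(1)},
\end{align}
and Blomer, Khan and Young \cite[(1.2)]{bky} proved that for $p\ge 2$ and any $\ep>0$,
\begin{align}\label{lower}
\|F\|_p\gg k^{\sigma(p)-\ep},\qquad\text{where}\quad \sigma(p)=\max\Big(0,\frac14-\frac{3}{2p}\Big).
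\end{align}
The basic problem is to decide whether this peak is the only source of growth.

\begin{question}\label{quest}
Is $\|F\|_p=k^{\sigma(p)+o(1)}$ for every $1\le p\le\infty$?
\end{question}

\noindent By (\ref{xia}) and H\"older's inequality, the question is equivalent to its critical case $p=6$. The growth of the $L^6$-norm was recently taken up by Guo and Li \cite{guoli}, who showed that $\max_{f\in B_k}\|F\|_6\gg(\log\log k)^{1/2}$.

The upper bounds known to us for $2<p<\infty$ all rest on the fourth moment. It is shown in \cite{bky} that $\|F\|_4^4\ll k^{1/3+\ep}$, and Zenz \cite{zen} obtained $\|F\|_4\ll1$ under the Generalized Riemann Hypothesis. Khan \cite{kha} evaluated $\|F\|_4^4$ asymptotically on average over $f$ and $k$, and Liu \cite{liu} shortened the average over $k$. Khayutin and Steiner \cite{khaste} bounded the fourth moment over $f\in B_k$ at a given point. For almost all forms, then, Question \ref{quest} has been answered for $p\le4$ and $p=\infty$. But even the optimal $L^4$-bound, interpolated with (\ref{xia}), gives only $\|F\|_6\ll k^{1/12+\ep}$.

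We answer Question \ref{quest} for almost all forms and all $p$. Let $\mathcal B(K)$ be the union of the $B_k$ with $K\le k\le 2K$. It has about $K^2$ elements.

\begin{theorem}\label{thm1}
For any $\ep>0$ we have
\begin{align}\label{sixth}
\sum_{f\in\mathcal B(K)}\|F\|_6^6\ll_\ep K^{2+\ep}.
\end{align}
Given $\theta>0$, all but $O_\theta(K^{2-2\theta})$ of the forms $f\in\mathcal B(K)$ satisfy
\begin{align}\label{allp}
k^{\sigma(p)-\theta}\ll_{p,\theta}\|F\|_p\ll_{p,\theta}k^{\sigma(p)+\theta}\qquad\text{for every }1\le p\le\infty,
\end{align}
and also
\begin{align}\label{sup}
|F(z)|\ll_\theta k^{1/6+\theta}\qquad\text{for all $z\in\mathcal F$ with $y\le k^{1/2}$.}
\end{align}
\end{theorem}

Since $\|F\|_6\gg1$, the exponent in (\ref{sixth}) is best possible; interpolation gives $K^{5/2+\ep}$. The bound (\ref{sup}) lowers the exponent $1/4$ of (\ref{xia}) on compact sets, for almost all forms. We do not obtain an asymptotic formula in (\ref{sixth}), and Question \ref{quest} remains open for individual forms. The integration over $z$ plays no part in the proof, and what we really establish is the following.

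\begin{theorem}\label{thm2}
For any $\ep>0$ we have, uniformly for $z\in\mathcal F$,
\begin{align}
\sum_{f\in\mathcal B(K)}|F(z)|^6\ll_\ep K^{2+\ep}\,y.
\end{align}
\end{theorem}

Here is an outline, for $z$ in a compact set. A formula of the type found by Nelson \cite{nel} writes $|F(z)|^2$ as a sum of Hecke eigenvalues $\lambda_f(\det\gamma)$ over about $K$ integer matrices $\gamma$, each of which is nearly a rotation about $z$. We apply this to two of the three factors of $|F(z)|^6$, and use the third to sum over $f$ by the Bergman kernel. This leads to a sum like
\begin{align}\label{sketch}
\sum_{\det\xi=\det\gamma_1\det\gamma_2}\ \sum_{k\sim K}\exp\big(ik(\vartheta(\gamma_1)+\vartheta(\gamma_2)-\vartheta(\xi))\big),
\end{align}
where $\vartheta$ is the angle of rotation. Reducing the size of eigenforms to a count of matrices goes back to Iwaniec and Sarnak \cite{iwasar}, and the fourth moment in \cite{khaste} is a count of pairs with equal determinant. As in \cite{kha}, we take advantage of an extra sum over the weight. In (\ref{sketch}) it forces the angles to add, so that $\xi=\gamma_1\gamma_2+\delta$ with $\delta$ in a thin slab containing about $K$ integer matrices. The main point is that, once $\delta$ and the trace-free parts of $\gamma_1,\gamma_2$ are fixed, the determinant equation is bilinear in the two traces. It then usually has only $K^\ep$ solutions. Each trace-free part takes about $K^{1/2}$ values, so the total is $K^{2+\ep}$, which is essentially the contribution of $\delta=0$ alone. The cases where the bilinear equation degenerates are treated by counting points on conics and by the geometry of numbers.

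{\bf Notation.} We fix $0<\eta<1/100$, take $K$ large in terms of $\eta$, and set
\begin{align}
E=K^\eta .
\end{align}
We write $A\lle B$ if $A\ll_\eta E^{O(1)}B$, where the exponent is an absolute constant. Thus $\log K\lle 1$, and the divisor function satisfies $\tau(n)\lle1$ for $n\le K^{O(1)}$. A quantity is called negligible if it is $O_\eta(K^{-100})$. The point $z$ lies in $\mathcal F$, so $|x|\le1/2$ and $y\ge1/2$. No implied constant depends on $z$.

\subsection{Norms}

We first deduce Theorem \ref{thm1} from Theorem \ref{thm2}. Let $f\in\mathcal B(K)$ and $y\ge K$. The maximum principle, applied to $f(z)e^{-2\pi iz}$ above the line of height $K/2$, gives
\begin{align}\label{high}
|F(z)|\le\|F\|_\infty\,(2y/K)^{K}e^{-2\pi(y-K/2)}\le\|F\|_\infty\, e^{-2y}.
\end{align}
By (\ref{xia}), the range $y\ge K$ is therefore negligible in both theorems. Integrating Theorem \ref{thm2} over $y\le K$ against $dx\,dy/y^2$ gives (\ref{sixth}).

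It follows that $\|F\|_6\le K^{\theta/2}$ with $O(K^{2-2\theta})$ exceptions. For $1\le p\le 6$, H\"older's inequality and $\|F\|_2=1$ give
\begin{align}
\|F\|_6^{-3/2}\le\|F\|_1\ll\|F\|_p\ll\|F\|_6 .
\end{align}
For $p\ge6$ we have $\|F\|_p\le\|F\|_6^{6/p}\|F\|_\infty^{1-6/p}$. Together with (\ref{xia}) and (\ref{lower}), this proves (\ref{allp}).

Finally let $y\le k^{1/2}$, and let $D$ be the Euclidean disc with centre $z$ and radius $yk^{-1/2}$. On $D$, the holomorphic function $w\mapsto y^{k/2}f(w)e^{-ik(w-z)/2y}$ has absolute value $\asymp|F(w)|$. Also $D$ is covered by $O(1)$ translates of $\mathcal F$. The mean value inequality now gives $|F(z)|^6\ll k\|F\|_6^6$, and (\ref{sup}) follows.

It remains to prove Theorem \ref{thm2}, and by (\ref{high}) we assume from now on that $y\le K$.

\subsection{Matrices}

For real $2\times2$ matrices, write $\gamma^\iota=\tr\gamma-\gamma$ for the adjugate and
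\begin{align}
\langle\gamma,\gamma'\rangle=\tr(\gamma^\iota\gamma')=\det(\gamma+\gamma')-\det\gamma-\det\gamma'.
\end{align}
For $\gamma=\mat abcd$ put $b^*=b+(a-d)x-cx^2$ and
\begin{align}\label{coords}
\alpha(\gamma)=\frac{a+d}2+\frac i2\Big(cy-\frac{b^*}y\Big),\qquad
\beta(\gamma)=\frac{a-d-2cx}2+\frac i2\Big(cy+\frac{b^*}y\Big).
\end{align}
Then $\mat yx01^{-1}\gamma\mat yx01$ acts on $\mathbb R^2=\mathbb C$ by $w\mapsto\alpha w+\beta\bar w$. Hence, with $\alpha_i=\alpha(\gamma_i)$ and $\beta_i=\beta(\gamma_i)$,
\begin{gather}
\label{det}\det\gamma=|\alpha|^2-|\beta|^2,\qquad
\langle\gamma_1,\gamma_2\rangle=2\Re(\alpha_1\bar\alpha_2-\beta_1\bar\beta_2),\\
\label{prod}\alpha(\gamma_1\gamma_2)=\alpha_1\alpha_2+\beta_1\bar\beta_2,\qquad
\beta(\gamma_1\gamma_2)=\alpha_1\beta_2+\beta_1\bar\alpha_2.
\end{gather}
Taking the adjugate replaces $(\alpha,\beta)$ by $(\bar\alpha,-\beta)$.

We write $\gamma=t+Q$, where $t=\frac12\tr\gamma$ and $\tr Q=0$. Thus $\alpha(Q)=i\Im\alpha(\gamma)$, $\beta(Q)=\beta(\gamma)$ and $\det\gamma=t^2+\det Q$. As $\gamma$ runs over $M_2(\Z)$, the matrix $Q$ runs over a lattice $\Lambda$ of rank three, with coordinates $c$, $a-d$, $b$. If $Q\in\Lambda$ and $\delta\in M_2(\Z)$ has trace zero, then $\langle Q,\delta\rangle=\langle\gamma,\delta\rangle\in\Z$.

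\begin{lemma}\label{box}
The number of $\gamma\in M_2(\Z)$ in a given residue class modulo $q$ with $|\alpha(\gamma)|\le R_1$ and $|\beta(\gamma)|\le R_2$ is
\begin{align}
\ll\Big(1+\frac{R_1}q\Big)\Big(1+\frac{R_2}q\Big)\Big(1+\frac{R_1+R_2}{qy}\Big)\Big(1+\frac{y\min(R_1,R_2)}q\Big).
\end{align}
The same bound, with $q=1$ and without the first factor, holds for the number of $Q\in\Lambda$ with $|\alpha(Q)|\le R_1$ and $|\beta(Q)|\le R_2$.
\end{lemma}

\begin{proof}
Choose $a+d$, $c$, $a-d$ and $b$ in this order. By (\ref{coords}) they are confined to intervals of lengths $4R_1$, $2(R_1+R_2)/y$, $4R_2$ and $4y\min(R_1,R_2)$.
\end{proof}

When $\det\gamma>0$, define
\begin{align}\label{kappa}
\kappa(\gamma)=\frac{\sqrt{\det\gamma}}{\alpha(\gamma)},\qquad\text{so that}\qquad|\kappa(\gamma)|^{-2}=1+\frac{|\beta(\gamma)|^2}{\det\gamma}\ge1 .
\end{align}
We have $\kappa(\gamma^\iota)=\overline{\kappa(\gamma)}$, and $\kappa(q\gamma)=\kappa(\gamma)$ for $q>0$. Let $M(n)$ be the set of integer matrices of determinant $n\ge1$. For $R_1\ge1$, Lemma \ref{box} shows that $O(R_1^4y)$ elements of $M(n)$ have $|\alpha|\le R_1$. This gives the crude bound
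\begin{align}\label{crude}
\sum_{\gamma\in M(n)}|\kappa(\gamma)|^5\ll n^{5/2}y.
\end{align}

\subsection{Hecke eigenvalues}

Write $T_nf=\lambda_f(n)n^{(k-1)/2}f$. The numbers $\lambda_f(n)$ are real, they obey Deligne's bound $|\lambda_f(n)|\le\tau(n)$, and
\begin{align}\label{hecke}
\lambda_f(m)\lambda_f(n)=\sum_{q|(m,n)}\lambda_f(mn/q^2).
\end{align}
We also need the bound $L(1,\sym f)\gg_\ep k^{-\ep}$ of Hoffstein and Lockhart \cite{hofloc}.

\begin{lemma}{\bf (Bergman kernel)}\label{bergman}
For even $k\ge4$ and $n\ge1$,
\begin{align}
\sum_{f\in B_k}\lambda_f(n)|F(z)|^2=\frac{k-1}{8\pi\sqrt n}\sum_{\gamma\in M(n)}\kappa(\gamma)^k=\frac{k-1}{8\pi\sqrt n}\sum_{\gamma\in M(n)}\overline{\kappa(\gamma)}^{\,k}.
\end{align}
\end{lemma}

\begin{proof}
This is the kernel of $T_n$ (see \cite{zag}) on the diagonal, since $2iy\,\alpha(\gamma)=az+b-\bar z(cz+d)$. The second form follows on replacing $\gamma$ by $\gamma^\iota$.
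\end{proof}

The next lemma is a version of the formula in \cite[Theorem 3.1]{nel}. We include the short proof. Let
\begin{align}\label{Vdef}
V_k(n)=\frac1{2\pi i}\int_{(2)}(2s-1)\zeta(2s)\Gamma(s)\frac{\Gamma(s+k-1)}{\Gamma(k-1)}(4\pi^2n)^{-s}\,ds.
\end{align}
The integrand is holomorphic for $\Re s>0$. On the line $s=J+iv$ it is $\ll_J(k/n)^Je^{-|v|}$, because $|\Gamma(s+k-1)|\le\Gamma(J+k-1)$. Hence for every $J>0$,
\begin{align}\label{Vbound}
V_k(n)\ll_J(k/n)^J.
\end{align}

\begin{lemma}\label{formula}
For $f\in B_k$,
\begin{align}\label{expansion}
L(1,\sym f)\,|F(z)|^2=\frac\pi2\sum_{n\ge1}\frac{\lambda_f(n)V_k(n)}{\sqrt n}\sum_{\gamma\in M(n)}\kappa(\gamma)^k.
\end{align}
\end{lemma}

\begin{proof}
For $f'\in B_k$, consider the completed Rankin--Selberg $L$-function
\begin{align*}
\Phi(s)=(2\pi)^{-2s}\Gamma(s)\Gamma(s+k-1)\zeta(2s)\sum_{n\ge1}\lambda_f(n)\lambda_{f'}(n)n^{-s}.
\end{align*}
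It satisfies $\Phi(s)=\Phi(1-s)$, decays rapidly in vertical strips, and is holomorphic apart from possible simple poles at $0$ and $1$ \cite[Chapter 13]{iwa}. Its residue $r$ at $s=1$ is $(2\pi)^{-2}\Gamma(k)L(1,\sym f)$ if $f'=f$, and is zero otherwise. Let $I=\frac1{2\pi i}\int_{(2)}(2s-1)\Phi(s)\,ds$. Moving the contour to $\Re s=-1$ and using the functional equation gives $I=2r-I$. Therefore
\begin{align*}
\sum_{n\ge1}\lambda_f(n)\lambda_{f'}(n)V_k(n)=\frac r{\Gamma(k-1)}.
\end{align*}
Multiply by $y^k|f'(z)|^2$, sum over $f'\in B_k$, and apply Lemma \ref{bergman}.
\end{proof}

\subsection{Summation over the weight}

Fix a smooth function $\psi\ge0$ which is supported on $[1/2,3]$ and equal to $1$ on $[1,2]$.

\begin{lemma}\label{weight}
For any complex number $\rho$ with $|\rho|\le1$ and any integer $J\ge0$,
\begin{align}
\sum_{k\equiv0\bmod2}\psi\Big(\frac kK\Big)(k-1)\rho^k\ll_J\frac{K^2|\rho|^{K/2}}{(1+K|1-\rho^2|)^{J}}.
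\end{align}
\end{lemma}

\begin{proof}
Multiplying the sum by $(1-\rho^2)^J$ replaces the coefficients by their $J$-th differences. These are $O_J(K^{1-J})$ and are supported on $K/2\le k\le3K+2J$. Combine the resulting bound with the one for $J=0$.
\end{proof}

\section{Reduction to counting}

We begin with the second moment.

\begin{lemma}\label{second}
We have $\sum_{f\in\mathcal B(K)}|F(z)|^2\lle K^2$.
\end{lemma}

\begin{proof}
Insert the weight $\psi(k/K)$ by positivity, and apply Lemma \ref{bergman} with $n=1$. By Lemma \ref{weight} and (\ref{crude}), the matrices with $|1-\kappa(\gamma)^2|>E/K$ make a negligible contribution, and each of the others contributes $O(K^2)$. For these we have $\alpha(\gamma)=\pm1+O(E/K)$, and so $\beta(\gamma)\ll1$. Lemma \ref{box}, applied to $\gamma\mp1$, shows that there are $O(1+yE/K)=O(E)$ of them.
\end{proof}

Now let $f\in\mathcal B(K)$ and consider the right hand side of (\ref{expansion}). The terms with $n>EK$ are negligible by (\ref{crude}) and (\ref{Vbound}). The terms with $n\le EK$, $c\ne0$ and $|\beta(\gamma)|>E$ are also negligible, by (\ref{crude}), since they have $|\kappa(\gamma)|^{-2}\ge1+E/K$. We divide the remaining terms $\gamma=t+Q$, all of which have $n\le EK$, into three sums:
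\begin{itemize}
\item $X_0$ contains those with $c=0$;
\item $X_1$ contains those with $c\ne0$, $|\beta(\gamma)|\le E$ and $\det Q\le0$;
\item $X_2$ contains those with $|\beta(\gamma)|\le E$ and $\det Q>0$, which forces $c\neq0$.
\end{itemize}
The first two can be bounded for each $f$.

\begin{lemma}\label{easy}
We have $X_0\lle1+yK^{-1/2}$ and $X_1\lle1$.
\end{lemma}

\begin{proof}
In both sums $\lambda_f(n)V_k(n)\lle1$. In $X_0$ we may take $a,d\ge1$, by symmetry. With $\ell=a+d$ we have $2iy\,\alpha(\gamma)=b+(a-d)x+i\ell y$. The Lipschitz formula
\begin{align*}
\sum_{b\in\Z}(b+w)^{-k}=\frac{(-2\pi i)^k}{\Gamma(k)}\sum_{m\ge1}m^{k-1}e^{2\pi imw}\qquad(\Im w>0)
\end{align*}
gives
\begin{align*}
\frac1{\sqrt{ad}}\Big|\sum_{b\in\Z}\kappa(\gamma)^k\Big|\le4\pi y\Big(\frac{2\sqrt{ad}}\ell\Big)^{k-1}\sum_{m\ge1}\varphi(2\pi m\ell y),\qquad\varphi(u)=\frac{u^{k-1}e^{-u}}{\Gamma(k)}.
\end{align*}
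For fixed $\ell$, the sum of $(2\sqrt{ad}/\ell)^{k-1}$ over $a+d=\ell$ and $ad\le EK$ is $O(E)$. Indeed, if $\ell\le4\sqrt{EK}$ then it is $\ll1+\ell k^{-1/2}$, because $4ad/\ell^2=1-(a-d)^2/\ell^2$. For larger $\ell$ it is at most $\ell(2\sqrt{EK}/\ell)^{k-1}\ll1$. Thus
\begin{align*}
X_0\lle y\sum_{n\ge1}\tau(n)\varphi(2\pi ny)\ll y\sum_{n\ge1}(2\pi ny)^\eta\varphi(2\pi ny).
\end{align*}
The function $u^\eta\varphi(u)$ is unimodal, with integral $O(k^\eta)$ and maximum $O(k^{\eta-1/2})$. The bound for $X_0$ follows.

In $X_1$ we have $|\alpha(Q)|\le|\beta(Q)|\le E$, and so $y\le|c|y\le2E$. By Lemma \ref{box} there are $\lle1$ choices of $Q$. For each of them, $1\le n\le t^2\le n+E^2\le 2E^2n$, so the sum of $n^{-1/2}$ over $t$ is $O(E\log K)$.
\end{proof}

In $X_2$ we substitute (\ref{Vdef}) on the line $\Re s=\eta$ and split the range of $n$ dyadically. By the Cauchy--Schwarz inequality,
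\begin{align}
|X_2|^2\lle\sum_N\int_{-\infty}^\infty e^{-|v|}|S_f(N,v)|^2\,dv,\qquad
S_f(N,v)=\sum_{\gamma\in\mathcal G_N}\frac{\lambda_f(\det\gamma)\,\kappa(\gamma)^k}{(\det\gamma)^{1/2+\eta+iv}}.
\end{align}
Here $N$ runs over the powers of $2$ in $[1/2,EK]$, and $\mathcal G_N$ is the set of matrices occurring in $X_2$ with $N<\det\gamma\le2N$. This set does not depend on $k$ and is stable under $\gamma\mapsto\gamma^\iota$. By Lemmas \ref{formula} and \ref{easy}, the lower bound for $L(1,\sym f)$, and the inequality $y\le K$,
\begin{align}
|F(z)|^6\lle|F(z)|^2\big(y+|X_2|^2\big).
\end{align}
Since $\eta$ is arbitrary, Lemma \ref{second} reduces Theorem \ref{thm2} to the bound
\begin{align}\label{goal}
\mathcal S:=\sum_{k\equiv0\bmod2}\psi\Big(\frac kK\Big)\sum_{f\in B_k}|F(z)|^2|S_f(N,v)|^2\lle K^2y,
\end{align}
uniformly in $N$ and $v$.

Expand the square as a sum over $\gamma_1,\gamma_2\in\mathcal G_N$ and replace $\gamma_2$ by $\gamma_2^\iota$. Write $m=\det\gamma_1$ and $n=\det\gamma_2$. We apply (\ref{hecke}), then Lemma \ref{bergman} with each matrix of $M(mn/q^2)$ written as $\xi/q$, and then Lemma \ref{weight}. This gives
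\begin{align}\label{afterk}
\mathcal S\ll_J\frac{K^2}{N^2}\sum_{\gamma_1,\gamma_2\in\mathcal G_N}\ \sum_{q|(m,n)}q\sum_{\substack{\xi\in M(mn)\\ \xi\equiv0\bmod q}}\frac{|\kappa(\xi)|^5}{(1+K|1-\rho^2|)^J},
\end{align}
where $\rho=\kappa(\gamma_1)\kappa(\gamma_2)\overline{\kappa(\xi)}$. By (\ref{crude}), the terms with $|1-\rho^2|>E/K$ are negligible. In the others we may assume that $|1-\rho|\le E/K$, after replacing $\xi$ by $-\xi$ if necessary. Each of the three factors of $\rho$ then has absolute value between $1-E/K$ and $1$. From (\ref{kappa}) we obtain $\alpha_1,\alpha_2\ll\sqrt N$ and
\begin{align}
|\beta(\xi)|^2\ll\frac{N^2E}K\le E^2N,\qquad
\frac{\alpha(\xi)}{\alpha_1\alpha_2}=\frac\rho{|\kappa(\xi)|^2}=1+O\Big(\frac EK\Big).
\end{align}
Recall that $|\beta_1|,|\beta_2|\le E$. Comparing with (\ref{prod}), we find that $\delta=\xi-\gamma_1\gamma_2$ satisfies
\begin{align}\label{slab}
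\alpha(\delta)\ll E^2,\qquad\beta(\delta)\ll E\sqrt N.
\end{align}

We are left with a counting problem. Let $R=E^3$ and $R\le H\le K$, and define
\begin{align*}
\mathcal Q&=\{Q\in\Lambda:\ \det Q>0,\ |\alpha(Q)|\le H,\ |\beta(Q)|\le R\},\\
\mathcal G&=\{t+Q\in M_2(\Z):\ |t|\le H,\ Q\in\mathcal Q\},\\
\mathcal D&=\{\delta\in M_2(\Z):\ |\alpha(\delta)|\le R,\ |\beta(\delta)|\le H\}.
\end{align*}

\begin{proposition}\label{prop}
Let $\mathcal N(q)$ be the number of triples $(\gamma_1,\gamma_2,\delta)\in\mathcal G\times\mathcal G\times\mathcal D$ such that
\begin{gather}
\label{eq}\det(\gamma_1\gamma_2+\delta)=\det(\gamma_1\gamma_2),\\
\label{cong}q\mid\det\gamma_1,\qquad q\mid\det\gamma_2,\qquad\gamma_1\gamma_2+\delta\equiv0\bmod q.
\end{gather}
Then $\sum_{q\ge1}q\,\mathcal N(q)\lle H^4y$.
\end{proposition}

\noindent Take $H=2R\sqrt N$. Then $\mathcal G_N\subset\mathcal G$, and (\ref{slab}) implies that $\delta\in\mathcal D$. So (\ref{afterk}) and the proposition give $\mathcal S\lle K^2N^{-2}H^4y\lle K^2y$, which is (\ref{goal}).

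\section{Counting}

In this section we prove Proposition \ref{prop}. Any $Q\in\mathcal Q$ has $c\ne0$ and $|\beta(Q)|<|\alpha(Q)|$, so that
\begin{align}\label{alphalow}
y\le|c|y\le2|\alpha(Q)|\le2H.
\end{align}
We may therefore assume that $y\le2H$. All the matrices below have entries of size $K^{O(1)}$, so the divisor bound will always be available. Lemma \ref{box} gives
\begin{align}\label{sizes}
|\mathcal Q|\lle H,\qquad\#\{\delta\in\mathcal D:\ \delta\equiv\delta_0\bmod q\}\lle(1+H/q)^2
\end{align}
for every $\delta_0$.

Let $G(q)$ be the number of $\gamma\in\mathcal G$ with $q\mid\det\gamma$. Most of the triples will be estimated in terms of this quantity.

\begin{lemma}\label{pairs}
We have $\sum_{q\ge1}q\,G(q)^2\lle H^4$.
\end{lemma}

\begin{proof}
Let $r(m)$ be the number of $\gamma\in\mathcal G$ of determinant $m$. It vanishes unless $1\le m\le2H^2$. By Cauchy--Schwarz, $G(q)^2\le2H^2q^{-1}\sum_{q|m}r(m)^2$, so it is enough to show that $\sum_mr(m)^2\lle H^2$. This sum counts the solutions of
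\begin{align*}
(2t)^2-(2t')^2=4\det Q'-4\det Q
\end{align*}
with $t+Q,\,t'+Q'\in\mathcal G$. If the right hand side is nonzero, there are $\lle1$ choices of $t,t'$, and these terms contribute $\lle|\mathcal Q|^2\lle H^2$.

Otherwise there are $O(H)$ choices of $t,t'$, and by (\ref{det}) the numbers $|\alpha(Q)|^2$ and $|\alpha(Q')|^2$ differ by at most $R^2$. Both $\alpha(Q)$ and $\alpha(Q')$ are purely imaginary. So by (\ref{alphalow}) there is a choice of sign for which $|\alpha(Q\pm Q')|\le2R^2/y$, while $|\beta(Q\pm Q')|\le2R$. By Lemma \ref{box}, each $Q$ allows $\lle1$ matrices $Q'$. These terms contribute $\lle H|\mathcal Q|\lle H^2$.
\end{proof}

Write $\gamma_i=t_i+Q_i$, and let $\mathcal T(q)$ be the set of all $(Q_1,Q_2,\delta)$ that come from at least one triple counted by $\mathcal N(q)$.

\begin{lemma}\label{triples}
We have $|\mathcal T(q)|\lle G(q)^2$.
\end{lemma}

\begin{proof}
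By (\ref{cong}), the matrices $\gamma_1$ and $\gamma_2$ determine $\delta$ modulo $q$. For $q>H$ the claim therefore follows from (\ref{sizes}). For $q\le H$, call two of the matrices counted by $G(q)$ equivalent if they differ by a scalar in $q\Z$. Adding such a scalar does not change the determinant modulo $q$, so every class has at least $H/q$ members. Hence there are at most $qG(q)/H$ classes. The classes of $\gamma_1$ and $\gamma_2$ determine $Q_1$, $Q_2$ and $\delta\bmod q$. By (\ref{sizes}), $|\mathcal T(q)|\lle(qG(q)/H)^2(H/q)^2$.
\end{proof}

On the real matrices of trace zero, consider the Euclidean norm
\begin{align}
\|P\|=\big(H^{-2}|\alpha(P)|^2+|\beta(P)|^2\big)^{1/2}.
\end{align}
By (\ref{coords}), the lattice $\Lambda$ has covolume $\asymp1/H$ for this norm. By reduction theory (see \cite[Lemma 5]{dav}) it has a basis $P_1,P_2,P_3$ such that, with $L_i=1/\|P_i\|$,
\begin{align}\label{basis}
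L_1\ge L_2\ge L_3,\qquad L_1L_2L_3\asymp H,\qquad\Big\|\sum_i m_iP_i\Big\|\asymp\max_i\frac{|m_i|}{L_i}\quad(m_i\in\Z).
\end{align}

\begin{lemma}\label{reduced}
We have $L_3\gg1$ and $L_1\gg H^{1/3}$. Moreover, either $\det P_1>0$ or $P_1=\pm\mat0100$.
\end{lemma}

\begin{proof}
The unit ball contains $\gg L_1L_2$ points of $\Lambda$. By Lemma \ref{box} and $y\le2H$, it contains $O(H)$ of them. So $L_3\gg1$ by (\ref{basis}), which also gives $L_1\gg H^{1/3}$. In particular $|\beta(P_1)|<1/10$. If $\det P_1\le0$, then $|\alpha(P_1)|<1/10$ as well, and (\ref{coords}) shows that $P_1$ has $c=0$ and $a-d=0$. Since $P_1$ is primitive, $b=\pm1$.
\end{proof}

We now split
\begin{align}
\mathcal N(q)=\mathcal N_1(q)+\mathcal N_2(q)+\mathcal N_3(q).
\end{align}
The first piece counts the triples for which at least one of the conditions
\begin{align}\label{degenerate}
\det\delta=0,\qquad\langle\gamma_1,\delta\rangle\langle\gamma_2,\delta\rangle=0,\qquad\tr\delta=\langle P_1,\delta\rangle=0
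\end{align}
holds. Among the remaining triples, $\mathcal N_2(q)$ counts those with $\tr\delta\ne0$, and $\mathcal N_3(q)$ those with $\tr\delta=0$.

\begin{lemma}\label{N1}
We have $\mathcal N_1(q)\lle y\,G(q)^2$.
\end{lemma}

\begin{proof}
Fix $\gamma_1,\gamma_2$ and put $\gamma=\gamma_1\gamma_2$. We must show that there are $\lle y$ choices of $\delta$. If $\det\delta=0$ then $|\beta(\delta)|=|\alpha(\delta)|\le R$, and Lemma \ref{box} gives what is needed.

In the other cases, fix one of the $O(R)$ possible values of $\tr\delta$. Since $\langle\gamma_i,\delta\rangle=t_i\tr\delta+\langle Q_i,\delta\rangle$, the value of $\langle P,\delta\rangle$ is then prescribed for some $P\in\{Q_1,Q_2,P_1\}$.

Suppose first that $\det P>0$. Write $2P=\mat u{v}{v'}{-u}$ and $\Delta=-u^2-vv'>0$, so that $v'\ne0$. Let $\xi=\gamma+\delta=\mat abcd$. By (\ref{eq}), the integers
\begin{align*}
a+d,\qquad D=(a-d)^2+4bc,\qquad\ell=u(a-d)+vc+v'b=-2\langle P,\xi\rangle
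\end{align*}
are all prescribed. We have the identity
\begin{align*}
(2\Delta c+v'\ell)^2+\Delta\big(v'(a-d)-2uc\big)^2=v'^2(\ell^2+\Delta D).
\end{align*}
For $m\ge1$, the equation $X^2+\Delta Y^2=m$ has at most $6\tau(m)$ integer solutions, because each one is an algebraic integer of norm $m$ in $\mathbb Q(\sqrt{-\Delta})$. For $m\le0$ it has at most one. A solution determines $c$, then $a-d$, and then $b$. So there are $\lle1$ choices of $\delta$.

By Lemma \ref{reduced}, the only other possibility is that $P=P_1=\pm\mat0100$ and $\tr\delta=\langle P_1,\delta\rangle=0$. Then $\delta=\mat uv0{-u}$, and $|\alpha(\delta)|\le R$ says that $|v+2ux|\le2yR$. Now writing $\gamma=\mat abcd$, equation (\ref{eq}) becomes
\begin{align*}
u(u+a-d)=-vc.
\end{align*}
If $c=0$, there are at most two values of $u$, and $O(yR)$ values of $v$ for each. If $c\ne0$, then $u$ determines $v$, and
\begin{align*}
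|u|\,|u+a-d-2cx|=|c|\,|v+2ux|\le2|c|yR.
\end{align*}
Hence $u$ lies in a union of two intervals of length $O(\sqrt{|c|yR})$. Moreover, there is a factorization $|c|=c_1c_2$ with $c_1\mid u$ and $c_2\mid u+a-d$. For each factorization, $u$ lies in a single residue class modulo $\max(c_1,c_2)\ge\sqrt{|c|}$. So there are $\ll\tau(|c|)\sqrt{yR}\lle y$ choices of $u$.
\end{proof}

For the other two pieces we fix $(Q_1,Q_2,\delta)\in\mathcal T(q)$ and count the pairs $(t_1,t_2)$. Note that $Q_i$ determines $t_i$ modulo $1$. Equation (\ref{eq}) says that $\langle\gamma_1\gamma_2,\delta\rangle+\det\delta=0$, that is,
\begin{align}\label{bilinear}
jt_1t_2+A_2t_1+A_1t_2+C=0,
\end{align}
where
\begin{align}
j=\tr\delta,\qquad A_i=\langle Q_i,\delta\rangle,\qquad C=\langle Q_1Q_2,\delta\rangle+\det\delta.
\end{align}

\begin{lemma}\label{N2}
We have $\mathcal N_2(q)\lle G(q)^2$.
\end{lemma}

\begin{proof}
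Multiplying (\ref{bilinear}) by $j\neq0$ gives
\begin{align*}
(jt_1+A_1)(jt_2+A_2)=A_1A_2-jC.
\end{align*}
The factors on the left are the integers $\langle\gamma_i,\delta\rangle$, which are nonzero because (\ref{degenerate}) fails. The right hand side does not depend on $t_1,t_2$. So there are $\lle1$ solutions, and Lemma \ref{triples} completes the proof.
\end{proof}

In the last piece the solutions lie on a line, and we have to show that on average this line contains few of them.

\begin{lemma}\label{N3}
We have $\sum_{q\ge1}q\,\mathcal N_3(q)\lle H^4$.
\end{lemma}

\begin{proof}
Here $j=0$, and $A_1,A_2$ are nonzero integers. Let $h=(A_1,A_2)$, and let $g=g(\delta)$ be the greatest common divisor of the entries of $\delta$. By (\ref{bilinear}), two solutions differ by
\begin{align*}
(t_1-t_1',\,t_2-t_2')=\nu\,(A_1/h,\,-A_2/h)
\end{align*}
for some integer $\nu$ with $|\nu|\le2Hh/\max(|A_1|,|A_2|)$. The conditions (\ref{cong}) imply that
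\begin{align*}
\gamma_1^\iota\delta\equiv\delta\gamma_2^\iota\equiv0\bmod q,\qquad q\mid\det\delta.
\end{align*}
Subtracting these congruences for the two solutions gives $(t_i-t_i')\delta\equiv0\bmod q$ for $i=1,2$, and hence $q\mid g\nu$. So the number of solutions is at most
\begin{align}\label{line}
1+\frac{2Hg}q\cdot\frac{(A_1,A_2)}{\sqrt{|A_1A_2|}}.
\end{align}
The first term of (\ref{line}) contributes $\sum_qq|\mathcal T(q)|\lle H^4$, by Lemmas \ref{pairs} and \ref{triples}. In the second term the factor $1/q$ cancels the weight $q$. For each $\delta$ there are $\lle1$ values of $q$, since $q$ divides $\det\delta\ne0$. This term therefore contributes
\begin{align}\label{gcdsum}
\lle H\sum_{\delta\in\mathcal D^*}g(\delta)\sum_{A_1,A_2\ne0}r_\delta(A_1)r_\delta(A_2)\frac{(A_1,A_2)}{\sqrt{|A_1A_2|}},
\end{align}
where $\mathcal D^*$ is the set of $\delta\in\mathcal D$ with $\tr\delta=0$ and $\langle P_1,\delta\rangle\ne0$, and $r_\delta(A)$ is the number of $Q\in\mathcal Q$ with $\langle Q,\delta\rangle=A$.

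By Cauchy--Schwarz and the divisor bound, the inner sum in (\ref{gcdsum}) is at most
\begin{align*}
\sum_{h\ge1}\Big(\sum_{m\ne0}\frac{r_\delta(hm)}{\sqrt{|m|}}\Big)^2\lle\sum_{h\ge1}\sum_{m\ne0}r_\delta(hm)^2\lle\sum_Ar_\delta(A)^2.
\end{align*}
The last sum counts pairs $Q,Q'\in\mathcal Q$ for which $P=Q-Q'$ is orthogonal to $\delta$. Since $|\mathcal Q|\lle H$, we conclude that (\ref{gcdsum}) is
\begin{align}\label{Msum}
\lle H^2\sum_{g\ge1}g\,\mathcal M(g),
\end{align}
where $\mathcal M(g)$ is the number of pairs $(P,\delta)\in\Lambda\times\mathcal D^*$ with $\|P\|\le3R$, $g(\delta)=g$ and $\langle P,\delta\rangle=0$.

To estimate $\mathcal M(g)$, write $P=\sum_im_iP_i$ and $w_i=\langle P_i,\delta/g\rangle\in\Z$. The $w_i$ determine $\delta$. Put $W_i=H/(gL_i)$. By (\ref{det}) and (\ref{basis}),
\begin{align*}
m_i\ll RL_i,\qquad|w_i|\le4RW_i,\qquad w_1\ne0,\qquad m_1w_1+m_2w_2+m_3w_3=0.
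\end{align*}
Since $w_1\ne0$, we may assume that $W_3\ge W_2\ge W_1\ge1/(4R)$. Together with Lemma \ref{reduced}, this shows that $m_i$ takes $\lle L_i$ values, that $w_i$ takes $\lle W_i$ values, and that
\begin{align}\label{gbound}
g\le4RH/L_1\lle L_1^2.
\end{align}
There are three cases.

{\bf Case 1:} $m_1\ne0$. The nonzero product $m_1w_1$ is determined by the other four variables. This gives $\lle L_2W_2L_3W_3=H^2/g^2$ solutions.

{\bf Case 2:} $m_1=0$ and $m_2w_2\ne0$. The product $m_2w_2$ is determined by $m_3$ and $w_3$. This gives $\lle W_1L_3W_3\ll H^2/g^2$ solutions.

{\bf Case 3:} $m_1=m_2w_2=m_3w_3=0$. The number of solutions is
\begin{align*}
\lle W_1(L_2+W_2)(L_3+W_3)\ll\frac{H^2}{gL_1^2}+\frac{H^2L_2}{g^2L_1L_3}+\frac{H^2L_3}{g^2L_1L_2}+\frac{H^2}{g^3}\lle\frac{H^2}{g^2},
\end{align*}
by (\ref{basis}), (\ref{gbound}) and $L_3\gg1$.

Thus $\mathcal M(g)\lle H^2/g^2$, and only $g\le K^{O(1)}$ occur. So (\ref{Msum}) is $\lle H^4$.
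\end{proof}

Lemmas \ref{pairs}, \ref{N1}, \ref{N2} and \ref{N3} together give $\sum_qq\,\mathcal N(q)\lle H^4y$. This proves Proposition \ref{prop}, and with it Theorems \ref{thm2} and \ref{thm1}.

\end{document}
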